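\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of resurgence for Hankel and Bessel functions]{A short proof of the resurgence formulas for\\ the Hankel and Bessel functions of\\ nearly equal order and argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes expressed the remainders in the Nicholson--Debye expansions of the Hankel and Bessel functions as integrals of Hankel functions, using the Berry--Howls analysis of adjacent saddle points. We give a short proof of his theorem, for all admissible values of the parameters, in which the paths of integration are made of straight lines. A translation by $2\pi i$ in the Schl\"afli--Sommerfeld integral gives the jump of a single function across the imaginary axis, and Cauchy's formula recovers the function from this jump. No complex path of steepest descent has to be traced, and no adjacency problem arises.
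\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The behaviour of $H_\nu^{(1)}(z)$, $H_\nu^{(2)}(z)$, $J_\nu(z)$ and $Y_\nu(z)$ when $z$ is large and $\kappa=z-\nu$ is fixed was determined by Nicholson \cite{Nicholson} and Debye \cite{Debye}; see also Watson \cite[pp.~245--248]{Watson}. A typical result is
\[
J_\nu(z)\sim\frac{1}{3\pi}\sum_{n=0}^{\infty}\sin\left(\frac{(n+1)\pi}{3}\right)\frac{b_n(\kappa)}{z^{\frac{n+1}{3}}}\quad\text{as } z\to+\infty,
\]
where
\begin{equation}\label{bn}
b_n(\kappa)=6^{\frac{n+1}{3}}\Gamma\left(\frac{n+1}{3}\right)B_n(\kappa),\qquad
B_n(\kappa)=\frac{1}{n!}\left[\frac{d^n}{dx^n}\left(e^{\kappa x}\left(\frac16\frac{x^3}{\sinh x-x}\right)^{\frac{n+1}{3}}\right)\right]_{x=0}.
\end{equation}

Nemes found exact remainders for these expansions, first for $\kappa=0$ \cite{Nemes1} and then for complex $\kappa$ \cite[Theorem 1.1]{Nemes}. His proof uses the method of Berry and Howls \cite{Berry}. The steepest descent paths through a degenerate saddle are followed as $\arg z$ varies, the adjacent saddles and the domain swept out by the paths are determined, and a loop in a double integral is expanded to the boundary of that domain. The method was developed further in his dissertation \cite{Thesis}, and for saddles of any order by Bennett, Howls, Nemes and Olde Daalhuis \cite{Bennett}. The general theory takes the same geometric information as its input.

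Here we prove the theorem without this information. We use the Schl\"afli--Sommerfeld integrals, Cauchy's formula, the maximum principle, and Watson's lemma on the positive real axis. Recovering a remainder from a connection formula by a Cauchy integral is an established idea. It is the Cauchy--Heine method, applied to differential equations by Olde Daalhuis and Olver \cite{OO}, and it is close to Boyd's treatment of $K_\nu(z)$ of fixed order by Stieltjes transforms \cite{Boyd}. What we add is a way of applying it when the order moves with the argument.

To state the theorem, put $\omega=e^{\pi i/3}$,
\[
\rho_\kappa(t)=e^{2\pi i\kappa}e^{-2\pi t}H^{(1)}_{it+\kappa}(it)\quad (t>0),
\]
and, for $\Re(w)\neq0$,
\begin{equation}\label{IN}
I_N(w,\kappa)=\frac{1}{6\pi w^{N+1}}\int_0^{+\infty}t^{\frac{N-2}{3}}\left(\frac{(-i)^N\rho_\kappa(t)}{1+it^{\frac13}/w}+\frac{i^N\rho_{-\kappa}(t)}{1-it^{\frac13}/w}\right)dt.
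\end{equation}
The variable $z$ lies on the Riemann surface of the logarithm, and $z^{\frac13}=|z|^{\frac13}e^{\frac i3\arg z}$. A sum with no terms is $0$.

\begin{theorem}[Nemes \cite{Nemes}]\label{thm1}
Let $N\geq0$ be an integer, let $|\Re(\kappa)|<\frac{N+1}{3}$, and put $\nu=z-\kappa$. Then
\begin{equation}\label{H1}
H_\nu^{(1)}(z)=-\frac{2}{3\pi}\sum_{n=0}^{N-1}\omega^{2(n+1)}\sin\left(\frac{(n+1)\pi}{3}\right)\frac{b_n(\kappa)}{z^{\frac{n+1}{3}}}+R_N^{(H)}(z,\kappa)
\end{equation}
for $-\frac\pi2<\arg z<\frac{3\pi}{2}$;
\begin{equation}\label{H2}
H_\nu^{(2)}(z)=-\frac{2}{3\pi}\sum_{n=0}^{N-1}\omega^{-2(n+1)}\sin\left(\frac{(n+1)\pi}{3}\right)\frac{b_n(\kappa)}{z^{\frac{n+1}{3}}}-R_N^{(H)}(ze^{\pi i},-\kappa)
\end{equation}
for $-\frac{3\pi}{2}<\arg z<\frac\pi2$; and
\begin{align}
J_\nu(z)&=\frac{1}{3\pi}\sum_{n=0}^{N-1}\sin\left(\frac{(n+1)\pi}{3}\right)\frac{b_n(\kappa)}{z^{\frac{n+1}{3}}}+R_N^{(J)}(z,\kappa),\label{J}\\
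Y_\nu(z)&=-\frac{2}{3\pi}\sum_{n=0}^{N-1}(-1)^n\sin^2\left(\frac{(n+1)\pi}{3}\right)\frac{b_n(\kappa)}{z^{\frac{n+1}{3}}}+R_N^{(Y)}(z,\kappa)\label{Y}
\end{align}
for $|\arg z|<\frac\pi2$. With $w=z^{\frac13}$, the remainders are
\begin{align}
R_N^{(H)}(z,\kappa)&=I_N(\omega^{-1}w,\kappa)-I_N(-w,\kappa),\label{RH}\\
R_N^{(J)}(z,\kappa)&=\tfrac12\left(I_N(\omega^{-1}w,\kappa)-I_N(\omega w,\kappa)\right),\label{RJ}\\
R_N^{(Y)}(z,\kappa)&=\tfrac1{2i}\left(I_N(\omega^{-1}w,\kappa)+I_N(\omega w,\kappa)-2I_N(-w,\kappa)\right).\label{RY}
\end{align}
Moreover, whenever $|\Re(\kappa)|<\frac{n+1}{3}$,
\begin{equation}\label{coeff}
b_n(\kappa)=\frac i2\int_0^{+\infty}t^{\frac{n-2}{3}}\left((-i)^n\rho_\kappa(t)+i^n\rho_{-\kappa}(t)\right)dt.
\end{equation}
All the integrals converge absolutely.
\end{theorem}

Inserting \eqref{IN} into \eqref{RH}--\eqref{RY} gives the remainders in the form printed in \cite{Nemes}. For instance, with $s=(t/z)^{\frac13}$, formula \eqref{RH} reads
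\begin{align*}
R_N^{(H)}(z,\kappa)=\;&\frac{e^{(2\pi\kappa-\frac\pi2N)i}}{6\pi z^{\frac{N+1}{3}}}\int_0^{+\infty}t^{\frac{N-2}{3}}e^{-2\pi t}\left(\frac{\omega^{N+1}}{1+i\omega s}-\frac{(-1)^{N+1}}{1-is}\right)H^{(1)}_{it+\kappa}(it)\,dt\\
&+\frac{e^{-(2\pi\kappa-\frac\pi2N)i}}{6\pi z^{\frac{N+1}{3}}}\int_0^{+\infty}t^{\frac{N-2}{3}}e^{-2\pi t}\left(\frac{\omega^{N+1}}{1-i\omega s}-\frac{(-1)^{N+1}}{1+is}\right)H^{(1)}_{it-\kappa}(it)\,dt.
\end{align*}

The range for \eqref{J} and \eqref{Y} appears in \cite{Nemes} as $|\arg\nu|<\frac\pi2$, a misprint for $|\arg z|<\frac\pi2$. The latter is the range that the proof there gives, and the former does not even ensure convergence. Indeed, if $\kappa=-\frac14$ and $z=iy$ with $y>0$, then $\Re(\nu)>0$, but the integrand of $I_N(\omega z^{\frac13},\kappa)$ has a pole at $t=y$ unless $\rho_{1/4}(y)=0$.

Theorem \ref{thm1} is proved in Section \ref{section2}, and the proof is compared with the earlier one in Section \ref{section3}. The one growth estimate that we need is established in Appendix \ref{appendixa}.

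\section{Proof of the resurgence formulas}\label{section2}

We first obtain a resurgence formula for one half of the Schl\"afli--Sommerfeld integral. The four formulas of the theorem are linear combinations of it.

\subsection{The Anger--Weber function}
Let $f(u)=\sinh u-u$ and $\theta=\arg z$. Define
\begin{equation}\label{A}
A_\kappa(z)=\frac{1}{\pi i}\int_0^{\infty+i\eta}e^{-zf(u)+\kappa u}\,du,\qquad |\theta+\eta|<\frac\pi2,
\end{equation}
where the path runs vertically from $0$ to $i\eta$ and then horizontally to the right. For $x\geq0$ and bounded $y$,
\[
\Re\left(zf(x+iy)\right)=\tfrac12|z|e^x\cos(\theta+y)+\mathcal O\left(|z|(1+x)\right).
\]
Hence the integral converges locally uniformly in $z$ and, by Cauchy's theorem, does not depend on the admissible $\eta$. So $A_\kappa$ is analytic on the whole Riemann surface of the logarithm. In standard notation, $iA_\kappa(z)$ is the Anger--Weber function $\mathbf A_{-z-\kappa}(z)$.

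For $|\theta|<\frac\pi2$, the Schl\"afli--Sommerfeld integrals \cite[eq.~10.9.18]{NIST} are
\[
H^{(1)}_{z-\kappa}(z)=\frac{1}{\pi i}\int_{-\infty}^{\infty+\pi i}e^{zf(u)+\kappa u}\,du,\qquad
H^{(2)}_{z-\kappa}(z)=-\frac{1}{\pi i}\int_{-\infty}^{\infty-\pi i}e^{zf(u)+\kappa u}\,du.
\]
Cut each path at $0$ and replace $u$ by $-u$ on the left half. Since $f$ is odd, this gives
\begin{equation}\label{split}
H^{(1)}_{z-\kappa}(z)=A_\kappa(ze^{-\pi i})+A_{-\kappa}(z),\qquad
-H^{(2)}_{z-\kappa}(z)=A_\kappa(ze^{\pi i})+A_{-\kappa}(z).
\end{equation}
By analytic continuation, these identities hold for every $\theta$.

\emph{The jump.} Let $t>0$ and $g(u)=e^{-itf(u)+\kappa u}$. If $\eta=-\frac\pi2$ or $\eta=\frac{3\pi}{2}$, then $te^{\mp i\eta}$ has the value $\pm it$. Replacing $u$ by $-u$ in the integral for $A_{-\kappa}$, we find
\[
A_\kappa(te^{-i\eta})+A_{-\kappa}(te^{i\eta})=\frac{1}{\pi i}\int_{-\infty+i\eta}^{\infty+i\eta}g(u)\,du.
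\]
For $\eta=-\frac\pi2$, the left-hand side is $H^{(1)}_{it+\kappa}(it)$, by \eqref{split} with $-\kappa$ in place of $\kappa$. The two lines of integration differ by $2\pi i$, and $g(u+2\pi i)=e^{2\pi i\kappa}e^{-2\pi t}g(u)$. Therefore
\begin{equation}\label{jump}
A_\kappa\left(te^{-\frac{3\pi}{2}i}\right)+A_{-\kappa}\left(te^{\frac{3\pi}{2}i}\right)=\rho_\kappa(t).
\end{equation}

\emph{Cauchy's formula.} Fix $a$ with $|\Re(\kappa)|<a<\frac{N+1}{3}$. Appendix \ref{appendixa} shows that
\begin{equation}\label{bound}
|A_{\pm\kappa}(z)|\leq C\left(1+|z|^{-a}\right)\quad\text{for }|\arg z|\leq\frac{3\pi}{2}.
\end{equation}
By \eqref{split}, it follows that $\rho_{\pm\kappa}(t)=\mathcal O\left(e^{-2\pi t}(1+t^{-a})\right)$. Thus $t^{\frac{N-2}{3}}\rho_{\pm\kappa}(t)$ is integrable on $(0,\infty)$, and \eqref{IN} converges absolutely.

For $w\neq0$ with $|\arg w|\leq\frac\pi2$, put $\Phi_\kappa(w)=A_\kappa(w^3)$, where $\arg w^3=3\arg w$. Let $\Re(w)>0$. Cauchy's formula in the right half-plane and Cauchy's theorem in the left half-plane give
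\begin{align*}
\frac{d^{N+1}}{dw^{N+1}}\left(w^N\Phi_\kappa(w)\right)&=\frac{(N+1)!}{2\pi i}\int_{i\infty}^{-i\infty}\frac{u^N\Phi_\kappa(u)}{(u-w)^{N+2}}\,du,\\
0&=\frac{(N+1)!}{2\pi i}\int_{i\infty}^{-i\infty}\frac{u^N\Phi_{-\kappa}(-u)}{(u-w)^{N+2}}\,du.
\end{align*}
Large and small semicircles about $0$ contribute nothing in the limit. Indeed, by \eqref{bound} the integrands are $\mathcal O(|u|^{-2})$ at infinity and $\mathcal O(|u|^{N-3a})$ at $0$, and $N-3a>-1$.

Add the two equations. By \eqref{jump}, the sum $\Phi_\kappa(u)+\Phi_{-\kappa}(-u)$ equals $\rho_{\pm\kappa}(r^3)$ at $u=\mp ir$, $r>0$. Hence $w^N\Phi_\kappa(w)$ has the same derivative of order $N+1$ as
\begin{align*}
\frac{1}{2\pi i}\int_{i\infty}^{-i\infty}\frac{u^N\left(\Phi_\kappa(u)+\Phi_{-\kappa}(-u)\right)}{u-w}\,du
&=\frac{1}{2\pi}\int_0^{+\infty}\left(\frac{(-ir)^N\rho_\kappa(r^3)}{w+ir}+\frac{(ir)^N\rho_{-\kappa}(r^3)}{w-ir}\right)dr\\
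&=w^NI_N(w,\kappa),
\end{align*}
where we substituted $r=t^{\frac13}$. So there is a polynomial $P$ such that
\begin{equation}\label{poly}
w^N\Phi_\kappa(w)=P(w)+w^NI_N(w,\kappa)\quad\text{for }\Re(w)>0.
\end{equation}

\emph{The coefficients.} We identify $P$ by letting $w\to+\infty$, using the usual Laplace calculation. For $z>0$, take $\eta=0$ in \eqref{A}. The function $v(x)=(6f(x))^{\frac13}=x+\mathcal O(x^3)$ is analytic at $0$ and increases from $0$ to $\infty$ on the positive axis. In the Taylor series of $e^{\kappa x}\,dx/dv$ in powers of $v$, the coefficient of $v^n$ is
\[
\operatorname*{Res}_{x=0}\frac{e^{\kappa x}}{v(x)^{n+1}}=B_n(\kappa),
\]
by \eqref{bn}. Watson's lemma \cite[Chapter 3, \S3]{Olver} states that termwise integration of such a series against $e^{-zv^3/6}$ gives the asymptotic expansion as $z\to+\infty$. Since
\[
\int_0^{+\infty}e^{-zv^3/6}v^n\,dv=\frac13\Gamma\left(\frac{n+1}{3}\right)\left(\frac6z\right)^{\frac{n+1}{3}},
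\]
we obtain
\[
w^N\Phi_\kappa(w)=w^NS_N(w,\kappa)+\frac{b_N(\kappa)+o(1)}{3\pi iw},\qquad\text{where}\quad S_N(w,\kappa)=\frac{1}{3\pi i}\sum_{n=0}^{N-1}\frac{b_n(\kappa)}{w^{n+1}}.
\]
On the other hand, $|1\pm it^{\frac13}/w|\geq1$ for $w>0$, so dominated convergence gives
\[
w^NI_N(w,\kappa)=\frac{1}{6\pi w}\left(\int_0^{+\infty}t^{\frac{N-2}{3}}\left((-i)^N\rho_\kappa(t)+i^N\rho_{-\kappa}(t)\right)dt+o(1)\right).
\]
Insert both expressions into \eqref{poly}. The polynomial $P(w)-w^NS_N(w,\kappa)$ tends to $0$, so it vanishes identically. The coefficients of $1/w$ then give \eqref{coeff} for $n=N$. As $N$ was subject only to $|\Re(\kappa)|<\frac{N+1}{3}$, this proves \eqref{coeff} in full. We have also shown that
\begin{equation}\label{main}
A_\kappa(z)=S_N\big(z^{\frac13},\kappa\big)+I_N\big(z^{\frac13},\kappa\big)\quad\text{for }|\arg z|<\frac{3\pi}{2}.
\end{equation}

\subsection{The Hankel functions $H_\nu^{(1)}(z)$ and $H_\nu^{(2)}(z)$}
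Since $x^3/f(x)$ is even, $b_n(-\kappa)=(-1)^nb_n(\kappa)$. From this and \eqref{IN},
\begin{equation}\label{odd}
S_N(w,-\kappa)=-S_N(-w,\kappa),\qquad I_N(w,-\kappa)=-I_N(-w,\kappa).
\end{equation}
Write $\Psi=S_N(\cdot,\kappa)+I_N(\cdot,\kappa)$ and $w=z^{\frac13}$. Substituting \eqref{main} into \eqref{split} and using \eqref{odd}, we get
\begin{equation}\label{Psi}
\begin{aligned}
H_\nu^{(1)}(z)&=\Psi(\omega^{-1}w)-\Psi(-w)&&\text{for }-\tfrac\pi2<\arg z<\tfrac{3\pi}{2},\\
H_\nu^{(2)}(z)&=\Psi(-w)-\Psi(\omega w)&&\text{for }-\tfrac{3\pi}{2}<\arg z<\tfrac\pi2.
\end{aligned}
\end{equation}
With $m=n+1$, the term $b_n(\kappa)/(3\pi iw^m)$ of $S_N$ occurs in these two lines with the respective factors
\[
\omega^m-(-1)^m=-2i\omega^{2m}\sin\frac{m\pi}{3},\qquad(-1)^m-\omega^{-m}=-2i\omega^{-2m}\sin\frac{m\pi}{3}.
\]
This gives the sums in \eqref{H1} and \eqref{H2}. The remainder in the first line is \eqref{RH}. The remainder in the second line is $I_N(-w,\kappa)-I_N(\omega w,\kappa)$, which equals $-R_N^{(H)}(ze^{\pi i},-\kappa)$ by \eqref{odd}.

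\subsection{The Bessel functions $J_\nu(z)$ and $Y_\nu(z)$}
For $|\arg z|<\frac\pi2$, both lines of \eqref{Psi} hold. Since $H_\nu^{(1)}=J_\nu+iY_\nu$ and $H_\nu^{(2)}=J_\nu-iY_\nu$,
\[
J_\nu(z)=\frac{\Psi(\omega^{-1}w)-\Psi(\omega w)}{2},\qquad Y_\nu(z)=\frac{\Psi(\omega^{-1}w)+\Psi(\omega w)-2\Psi(-w)}{2i}.
\]
The remainders are \eqref{RJ} and \eqref{RY}. The term $b_n(\kappa)/(3\pi iw^m)$ now carries the respective factors
\[
i\sin\frac{m\pi}{3}\qquad\text{and}\qquad\frac1i\left(\cos\frac{m\pi}{3}-\cos m\pi\right)=\frac2i(-1)^n\sin^2\frac{m\pi}{3};
\]
the last equality is checked on the six residues of $m$ modulo $6$. This gives \eqref{J} and \eqref{Y}, and the theorem is proved.

\section{Discussion}\label{section3}

In \cite{Nemes}, the factor $e^{-2\pi t}$ and the reappearance of the Hankel function come from the adjacent saddles $\pm2\pi i$. One must show that these saddles are adjacent and that no others are, and then follow the branch of $f^{\frac13}$ out to the adjacent contours. In the proof above, both features come from the translation leading to \eqref{jump}, and $f^{\frac13}$ is used only near $0$ and on the positive axis. The only global information required is the bound \eqref{bound}. There are no double integrals, and no continuation in $\kappa$ is needed.

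We worked with $A_\kappa$ rather than with $H_\nu^{(1)}$ for two reasons. It has a single line of discontinuity in the $w$-plane. Also, its expansion contains the coefficients with $n\equiv2\pmod 3$, which drop out of \eqref{H1}--\eqref{Y} but are covered by \eqref{coeff}. For $\kappa=0$, formula \eqref{main} is due to Nemes \cite[Theorem 1.2]{NemesAW}, who proved it by the method of adjacent saddles. The splitting \eqref{split} is classical, and we believe that it is also used in \cite{Thesis} to pass from the Anger--Weber function to the Hankel functions.

The formulas for the derivatives \cite[Theorem 1.2]{Nemes} follow from Theorem \ref{thm1} and the recurrence $2\mathcal C_\nu'=\mathcal C_{\nu-1}-\mathcal C_{\nu+1}$ for cylinder functions, as in \cite{Nemes}. We have not revisited the error bounds and exponentially improved expansions that are deduced there from the theorem.

\appendix

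\section{An auxiliary estimate}\label{appendixa}

We prove \eqref{bound} for any $a>|\Re(\kappa)|$. It suffices to treat $A_\kappa$. Write $z=re^{i\theta}$ with $|\theta|\leq\frac{3\pi}{2}$, and let $C$ denote constants that depend only on $\kappa$ and $a$. On the paths used below, $|e^{\kappa u}|\leq Ce^{a\Re(u)}$. For $x\geq0$ we have $f(x)\geq0$, and $f(x)\geq\frac14e^x$ once $x$ is large. Therefore
\[
E(r):=\int_0^{+\infty}e^{-rf(x)+ax}\,dx\leq C+\int_{-\infty}^{+\infty}e^{-\frac14re^x+ax}\,dx=C+\Gamma(a)\left(\frac4r\right)^a.
\]
If $|\theta|\leq\frac\pi4$, the choice $\eta=0$ in \eqref{A} gives $|A_\kappa(z)|\leq CE(r/\sqrt2)$, which is \eqref{bound}.

For general $\theta$, take $\eta=-\theta$ and put $\sigma=\max(0,\sin|\theta|)$. On the vertical part of the path, $u=-iy$ with $y$ between $0$ and $\theta$, and
\[
\Re\left(e^{i\theta}f(u)\right)=-|y-\sin y|\sin|\theta|\geq-6\sigma.
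\]
On the horizontal part, $u=x-i\theta$ with $x\geq0$, and
\[
\Re\left(e^{i\theta}f(u)\right)=\tfrac12\left(e^x-e^{-x}\cos2\theta\right)-x\cos\theta-\theta\sin\theta\geq f(x)-6\sigma.
\]
Consequently,
\[
|A_\kappa(z)|\leq Ce^{6\sigma r}\left(1+E(r)\right).
\]
This proves \eqref{bound} when $r\leq1$, and also when $\pi\leq|\theta|\leq\frac{3\pi}{2}$, where $\sigma=0$.

There remain the two regions $r\geq1$, $\frac\pi4\leq\pm\theta\leq\pi$. In each, $A_\kappa(z)=\mathcal O(e^{6r})$, and we have just shown that $|A_\kappa|\leq C$ on the boundary. The opening is less than $\pi$, so the Phragm\'en--Lindel\"of principle gives $|A_\kappa|\leq C$ throughout. Explicitly, for $\varepsilon>0$ the function
\[
A_\kappa(z)\exp\left(-\varepsilon\big(ze^{\mp\frac{5\pi}{8}i}\big)^{\frac76}\right)
\]
is at most $C$ in modulus on the boundary and tends to $0$ at infinity in the region, because $\frac76\cdot\frac{3\pi}{8}<\frac\pi2$. Apply the maximum principle and let $\varepsilon\to0$.

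\end{document}
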